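\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{them}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\toto}{\rightrightarrows}
\newcommand{\gm}{\Gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\im}{Im}

\title{Common Kernels and Morita Equivalence\\ of Momentum Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We give a short proof of Xu's theorem that Morita equivalent
quasi-symplectic groupoids have equivalent categories of Hamiltonian spaces
and the same classical intertwiner spaces. The proof keeps track of the common
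kernel $K=\ker\omega_F\cap\ker J_*$ of the two-form and the differential of
the momentum map. It has three steps.

(1) One lemma of linear algebra shows that minimal non-degeneracy means $K=0$,
and that intertwiner spaces are symplectic.

(2) Contracting an identity of two-forms with a tangent vector shows that a
Morita equivalence does not change $K$. This step uses no non-degeneracy.

(3) Subtracting two copies of the same identity identifies the intertwiner
spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

A momentum map may take its values in the dual of a Lie algebra, in a dual
Poisson group \cite{Lu}, or in the symmetry group itself \cite{AMM}. Building
on work of Mikami--Weinstein \cite{MW}, Xu \cite{Xu} showed that in each case
the target is the unit space of a quasi-symplectic groupoid acting on the
phase space. His main result \cite[Theorem 4.19]{Xu} compares the theories
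attached to Morita equivalent groupoids $G$ and $H$:
(i) Hamiltonian $G$-spaces $F$ correspond to Hamiltonian $H$-spaces $E$, by an
equivalence of categories;
(ii) the correspondence preserves clean pairs, and the classical intertwiner
spaces $F_1\times_G\ol{F_2}$ and $E_1\times_H\ol{E_2}$ are symplectomorphic.
This principle lies behind Alekseev's linearization of Poisson actions
\cite{A} and the relation between group-valued momentum maps and loop groups
\cite{AMM}.

The space $E$ is an associated bundle, and it is easy to put a two-form on it.
The difficulty is to show that this form has exactly the prescribed kernel.
In \cite{Xu} this is deduced from a composition theorem for Hamiltonian
bimodules (Theorem 3.16 there), which rests on a chain of duality statements
and dimension counts (Proposition 2.6, Lemmas 3.6 and 3.17). A later approach
regards Hamiltonian spaces as Lagrangian morphisms to a $1$-shifted symplectic
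stack, and intertwiner spaces as Lagrangian intersections
\cite{PTVV,Cal,Saf}. It requires tangent complexes and a dictionary between
groupoids and stacks; see \cite{CZ,May}. In the smooth setting Mayrand
\cite{May} proves intersection and Morita transfer theorems for the larger
class of shifted coisotropic structures, using Dirac structures and the
adjoint representation up to homotopy.

The purpose of this paper is to prove Xu's theorem directly from the
definitions. If $X$ is the equivalence bimodule, then $F$ and $E$ have a
common pull-back $W$ to $X$, and on $W$
\[
\omega_F=\omega_X+\omega_E .
\]
A vector killed by the differential of either momentum map lifts to a vector
on $W$ with zero $X$-component, and contraction with this lift removes the
term $\omega_X$. So $F$ and $E$ have the same common kernel $K$ of two-form
and momentum map (Proposition \ref{prop:key}). Since a space is Hamiltonian
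exactly when $K=0$, this gives (i). The term $\omega_X$ also disappears when
we subtract the identities for two pairs of spaces, and this gives (ii). No
composition theorem, dimension count or homological algebra is needed, and the
non-degeneracy of $\omega_X$ is never used.

Our contribution is Proposition \ref{prop:key} and its use in place of the
composition theorem; we know of no earlier proof along these lines. The other
ingredients are known, and we prove them to keep the argument self-contained.
The construction of $E$ and $W$, and the comparison of intertwiner spaces
through $W$, are Xu's \cite{Xu91,Xu}. Laurent-Gengoux and Xu
\cite[Theorem 4.12]{LX} observed that the construction works with all
non-degeneracy conditions dropped from both hypothesis and conclusion. The
condition $K=0$ comes from the presymplectic realizations of
Bursztyn--Crainic--Weinstein--Zhu \cite[Section 7]{BCWZ}, and its necessity is
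part of \cite[Lemma 3.6]{Xu}. The linear algebra of Section \ref{sec:ham} is
that of Dirac realizations and their reduction \cite{BCWZ,BC}, written without
Dirac structures. For a recent account of Xu's theory we refer to the appendix
of \cite{AM}.

\section{Quasi-symplectic groupoids}

This section fixes the notation and restates the non-degeneracy condition in
the form we shall use.

Manifolds are finite-dimensional and second countable, and submanifolds are
embedded. We keep the conventions of \cite{Xu}. In a Lie groupoid
$\gm\toto P$ the product $gh$ is defined when $t(g)=s(h)$, and $P$ is embedded
in $\gm$ by the unit map $\epsilon$. The Lie algebroid has fibers
$A_m=\ker t_*\subset T_m\gm$ and anchor $a=s_*$. In identities between forms,
letters such as $g,h,f,x$ stand for smooth maps from an arbitrary manifold,
subject only to the products being defined.

\begin{defn}
A \emph{pre-quasi-symplectic groupoid} is a Lie groupoid $\gm\toto P$ with
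forms $\omega\in\Omega^2(\gm)$ and $\Omega\in\Omega^3(P)$ satisfying
\begin{equation}\label{eq:mult}
d\Omega=0,\qquad d\omega=s^*\Omega-t^*\Omega,\qquad
(gh)^*\omega=g^*\omega+h^*\omega .
\end{equation}
It is \emph{quasi-symplectic} if, at every $m\in P$, the anchor maps
$\ker\omega_m\cap A_m$ isomorphically onto $\ker\omega_m\cap T_mP$.
\end{defn}

Taking $g=h=\epsilon$ gives $\epsilon^*\omega=0$. Define
$\mu:A_m\to T_m^*P$ by $\la\mu\xi,v\ra=\omega(\xi,v)$, and write
$(\im\mu)^\circ\subset T_mP$ for the annihilator of its image.

\begin{lem}\label{lem:mu}
We have $\ker\omega_m\cap A_m=\ker\mu$ and
$\ker\omega_m\cap T_mP=(\im\mu)^\circ$.
\end{lem}

\begin{proof}
Let $\xi\in A_m$ and $w\in T_m\gm$. At $(m,m)$, the differential of the
multiplication sends $(\xi,0)$ to $\xi$ and $(s_*w,w)$ to $w$. So
Eq.~\eqref{eq:mult} gives $\omega(\xi,w)=\la\mu\xi,s_*w\ra$, which proves the
first equality. The second follows from $T_m\gm=A_m\oplus T_mP$ and
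$\epsilon^*\omega=0$.
\end{proof}

Thus $\gm$ is quasi-symplectic exactly when, at every point of $P$,
\begin{equation}\label{eq:N}
a:\ker\mu\longrightarrow(\im\mu)^\circ\quad\text{is an isomorphism.}
\end{equation}

\section{Hamiltonian spaces}\label{sec:ham}

Here we prove one lemma of linear algebra and draw two conclusions from it: a
criterion for a space to be Hamiltonian, and the reduction theorem.

\subsection{Definitions and the common kernel}

Let $J:F\to P$ be a left $\gm$-space, so that $gf$ is defined when
$t(g)=J(f)$, and $J(gf)=s(g)$. For $f\in F$ and $m=J(f)$, differentiating
$g\mapsto gf$ at $m$ gives a linear map $A_m\to T_fF$,
$\xi\mapsto\hat\xi=\hat\xi(f)$, with $J_*\hat\xi=a\xi$.

\begin{defn}
Let $\gm$ be pre-quasi-symplectic. A \emph{pre-Hamiltonian $\gm$-space} is a
$\gm$-space $J:F\to P$ with a two-form $\omega_F$ satisfying
\begin{equation}\label{eq:ham}
d\omega_F=J^*\Omega,\qquad (gf)^*\omega_F=g^*\omega+f^*\omega_F .
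\end{equation}
When $\gm$ is quasi-symplectic, $F$ is called \emph{Hamiltonian} if it also
satisfies the minimal non-degeneracy condition
\[
\ker\omega_F|_f=\{\hat\xi(f)\mid \xi\in A_{J(f)},\ \mu\xi=0\}
\qquad\text{for all } f\in F.
\]
A \emph{morphism} is a smooth equivariant map $\kappa:F\to F'$ over $P$ with
$\kappa^*\omega_{F'}=\omega_F$.
\end{defn}

By Lemma \ref{lem:mu}, these are the spaces of
\cite[Definitions 3.1 and 3.5]{Xu}. Evaluating the second identity of
\eqref{eq:ham} at $(m,f)\in\gm\times_PF$, on the vectors $(\xi,0)$ and
$(J_*u,u)$, gives the momentum equation
\begin{equation}\label{eq:mom}
\omega_F(\hat\xi,u)=\la\mu\xi,J_*u\ra,\qquad \xi\in A_m,\ u\in T_fF .
\end{equation}
We define the \emph{common kernel} of $F$ at $f$ to be
\[
K_fF=\ker\omega_F|_f\cap\ker J_* .
\]
For the rest of this section $\gm$ is quasi-symplectic.

\begin{lem}\label{lem:lin}
Let $F$ be pre-Hamiltonian and $m=J(f)$. Suppose that $u\in T_fF$ and
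$\alpha\in T^*_mP$ satisfy $\iota_u\omega_F=J^*\alpha$. Then there is exactly
one $\xi\in A_m$ with
\[
a\xi=J_*u,\qquad \mu\xi=\alpha,
\]
and for this $\xi$ we have $u-\hat\xi\in K_fF$.
\end{lem}

\begin{proof}
For $\eta\in\ker\mu$, Eq.~\eqref{eq:mom} gives
$\la\alpha,a\eta\ra=\omega_F(u,\hat\eta)=0$. By \eqref{eq:N}, $\alpha$
annihilates $(\im\mu)^\circ$, so $\alpha=\mu\xi_0$ for some $\xi_0$.

By Eq.~\eqref{eq:mom}, the vector $u'=u-\hat\xi_0$ lies in $\ker\omega_F$, and
hence, by the same equation, $J_*u'\in(\im\mu)^\circ$. By \eqref{eq:N},
$J_*u'=a\xi_1$ for some $\xi_1\in\ker\mu$. Take $\xi=\xi_0+\xi_1$.

Uniqueness is the injectivity in \eqref{eq:N}. The last assertion follows from
$J_*\hat\xi=a\xi$ and Eq.~\eqref{eq:mom}.
\end{proof}

\begin{prop}\label{prop:crit}
A pre-Hamiltonian space $F$ is Hamiltonian if and only if $K_fF=0$ for all
$f\in F$.
\end{prop}

\begin{proof}
Suppose $K_fF=0$. Lemma \ref{lem:lin} with $\alpha=0$ shows that each
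$u\in\ker\omega_F|_f$ equals $\hat\xi$ for some $\xi\in\ker\mu$. The opposite
inclusion follows from Eq.~\eqref{eq:mom}. Conversely, let $F$ be Hamiltonian
and $u\in K_fF$. Then $u=\hat\xi$ with $\mu\xi=0$ and $a\xi=J_*u=0$, so
$\xi=0$ by \eqref{eq:N}.
\end{proof}

\subsection{Intertwiner spaces}

We call the orbit space of a $\gm$-space $Z$ \emph{smooth} if it is a manifold
for which $\pi:Z\to Z/\gm$ is a submersion. An orbit map $g\mapsto gz$ has
constant rank, so it is then a submersion onto a fiber of $\pi$. Hence
$\ker\pi_*$ consists of the vectors $\hat\xi$. The following descent criterion
is standard (see \cite[Section 2.2]{LX}).

\begin{lem}\label{lem:desc}
If $Z/\gm$ is smooth, a form $\beta$ on $Z$ with $(gz)^*\beta=z^*\beta$ is the
pull-back of a unique form on $Z/\gm$.
\end{lem}

\begin{proof}
By the description of $\ker\pi_*$, the map $(g,z)\mapsto(gz,z)$ is a
surjective submersion $\gm\times_PZ\to Z\times_{Z/\gm}Z$. Therefore
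$z_1^*\beta=z_2^*\beta$ for any smooth maps $z_1,z_2$ into $Z$ with
$\pi z_1=\pi z_2$. So the forms $b^*\beta$, for local sections $b$ of $\pi$,
glue to a form on $Z/\gm$, and $\pi^*b^*\beta=\beta$. Uniqueness holds because
$\pi^*$ is injective.
\end{proof}

\begin{defn}\label{def:clean}
Let $J_j:F_j\to P$, $j=1,2$, be smooth maps, with fiber product
$J:F_{12}=F_1\times_PF_2\to P$. They are \emph{clean} if
\begin{enumerate}
\item[(C1)] $F_{12}$ is a submanifold of $F_1\times F_2$;
\item[(C2)] at each point,
$TF_{12}=\{(u_1,u_2)\mid J_{1*}u_1=J_{2*}u_2\}$; and
\item[(C3)] at each point, $\im J_*$ equals $\im J_{1*}$ or $\im J_{2*}$.
\end{enumerate}
\end{defn}

This is \cite[Definition 3.15]{Xu}, with (C2) made explicit. That condition is
used tacitly in the proof of \cite[Theorem 3.16]{Xu}, and it follows from the
freeness assumption made there (Remark \ref{rmk:free}). For Hamiltonian spaces
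$F_1$ and $F_2$, the \emph{classical intertwiner space}
$F_1\times_\gm\ol{F_2}$ is the quotient of $F_{12}$ by the diagonal action.

\begin{them}\label{thm:red}
Let $F_1,F_2$ be Hamiltonian $\gm$-spaces whose momentum maps satisfy
{\rm(C1)} and {\rm(C2)}. If $F_1\times_\gm\ol{F_2}$ is smooth, then the
restriction $\beta$ of $\omega_{F_1}\oplus(-\omega_{F_2})$ to $F_{12}$
descends to a symplectic form on it.
\end{them}

\begin{proof}
Subtracting the identities \eqref{eq:ham} for $F_1$ and $F_2$ shows that
$\beta$ is closed and satisfies the hypothesis of Lemma \ref{lem:desc}. It
remains to see that every $(u_1,u_2)\in\ker\beta$ is tangent to an orbit. By
(C2), the linear function
\[
(w_1,w_2)\mapsto\omega_{F_1}(u_1,w_1)-\omega_{F_2}(u_2,w_2)
\]
on $T_{f_1}F_1\oplus T_{f_2}F_2$ vanishes whenever $J_{1*}w_1-J_{2*}w_2=0$. It
therefore equals $\la\alpha,J_{1*}w_1-J_{2*}w_2\ra$ for some covector
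$\alpha$. That is, $\iota_{u_j}\omega_{F_j}=J_j^*\alpha$ for $j=1,2$. Since
$J_{1*}u_1=J_{2*}u_2$, Lemma \ref{lem:lin} produces the same $\xi$ for both
values of $j$. By Proposition \ref{prop:crit},
$(u_1,u_2)=(\hat\xi(f_1),\hat\xi(f_2))$.
\end{proof}

\begin{rmk}\label{rmk:free}
If $\gm$ acts freely on the set $F_{12}$, then $J_1$ and $J_2$ are transverse,
so (C1) and (C2) hold. Indeed, suppose $J_1^*\alpha=0$ at $f_1$ and
$J_2^*\alpha=0$ at $f_2$. Lemma \ref{lem:lin} with $u=0$ gives $\xi$ with
$\mu\xi=\alpha$, $a\xi=0$ and $\hat\xi(f_j)=0$ for $j=1,2$. So $\xi$ generates
a one-parameter subgroup of the isotropy group which fixes $(f_1,f_2)$. Hence
$\xi=0$ and $\alpha=0$.
\end{rmk}

\section{Morita equivalence}

We now transport pre-Hamiltonian spaces along a Morita equivalence and show
that their common kernels do not change. Xu's theorem follows as Theorem
\ref{thm:main}.

\subsection{Related spaces}

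Let $(G\toto G_0,\omega_G+\Omega_G)$ and $(H\toto H_0,\omega_H+\Omega_H)$ be
pre-quasi-symplectic groupoids. Fix an equivalence bimodule
$G_0\stackrel{\rho}{\leftarrow}X\stackrel{\sigma}{\to}H_0$. Thus $X$ carries
commuting left $G$- and right $H$-actions along the surjective submersions
$\rho$ and $\sigma$, for which $\sigma$ is a principal $G$-bundle and $\rho$
is a principal $H$-bundle. Fix also a two-form $\omega_X$ with
\begin{equation}\label{eq:X}
d\omega_X=\rho^*\Omega_G-\sigma^*\Omega_H,\qquad
(gxh^{-1})^*\omega_X=g^*\omega_G+x^*\omega_X-h^*\omega_H .
\end{equation}
These identities say that $X$ is a pre-Hamiltonian $G\times\ol H$-space, where
the bar reverses the signs of the forms. If $G$ and $H$ are quasi-symplectic
and $X$ is Hamiltonian, then $X$ is a \emph{Morita equivalence} in the sense
of \cite[Definition 4.3]{Xu}.

\begin{defn}\label{def:rel}
A pre-Hamiltonian $G$-space $\phi:F\to G_0$ and a pre-Hamiltonian $H$-space
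$\psi:E\to H_0$ are \emph{related} if there is a submanifold
$W\subset X\times F\times E$, with projections $p_X,p_F,p_E$, such that
\begin{enumerate}
\item[(R1)] $W$ projects diffeomorphically onto $X\times_{G_0}F$ and onto
$X\times_{H_0}E$;
\item[(R2)] $W$ is stable under $(g,h)\cdot(x,f,e)=(gxh^{-1},gf,he)$; and
\item[(R3)] $p_F^*\omega_F=p_X^*\omega_X+p_E^*\omega_E$.
\end{enumerate}
\end{defn}

For Hamiltonian spaces this is \cite[Definition 4.17]{Xu}. Indeed, (R3) says
that $W$ is isotropic in $X\times\ol F\times E$, and the two equivariance
identities of that definition become (R2) on putting $y=gx$ and $z=xh$ in
them. Everything is symmetric under exchanging $(G,F)$ with $(H,E)$, reversing
the actions on $X$ and changing the sign of $\omega_X$.

By (R1), $p_F$ and $p_E$ are pull-backs of $\rho$ and $\sigma$, so they are
surjective submersions. By (R2), their fibers are the $H$-orbits and the
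$G$-orbits in $W$, respectively.

\begin{prop}[\cite{Xu,LX}]\label{prop:exist}
Every pre-Hamiltonian $G$-space $F$ is related to a pre-Hamiltonian $H$-space
$E$, which is unique up to isomorphism.
\end{prop}

\begin{proof}
By the preceding paragraph we have no choice but to take
\[
W=X\times_{G_0}F,\quad E=W/G,\quad \psi[x,f]=\sigma(x),\quad
h[x,f]=[xh^{-1},f],
\]
and $\omega_E$ must pull back to $\beta=p_F^*\omega_F-p_X^*\omega_X$. This
proves uniqueness. We check that these formulas define a related space.

The smooth structure is that of an associated bundle. For a local section
$b:U\to X$ of $\sigma$, let
\[
S=\{(n,f)\in U\times F\mid\rho(b(n))=\phi(f)\}.
\]
The tangent space of $X$ at $b(n)$ is spanned by $\im b_*$ and the $G$-orbit
directions. Hence $TG_0=\im(\rho b)_*+\im a$ at $\rho(b(n))$, while
$\im a\subset\im\phi_*$. So $S$ is a manifold by transversality. The map
$(g,(n,f))\mapsto(gb(n),gf)$ is a diffeomorphism of $G\times_{G_0}S$ onto the
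part of $W$ over $U$. The bijections $S\cong\psi^{-1}(U)$ therefore make $E$ a
manifold and $W\to E$ a principal $G$-bundle. The map $W\to X\times_{H_0}E$
has the smooth inverse $(gb(n),(n,f))\mapsto(gb(n),gf)$ over $U$, which gives
(R1). The $H$-action on $W$ commutes with the $G$-action, so it descends to
$E$, and (R2) holds.

Subtracting Eq.~\eqref{eq:X} from Eq.~\eqref{eq:ham} gives, for $w=(x,f)$,
\[
d\beta=(\sigma p_X)^*\Omega_H,\qquad
((g,h)\cdot w)^*\beta=h^*\omega_H+w^*\beta .
\]
Taking $h$ to be a unit and applying Lemma \ref{lem:desc}, we obtain
$\omega_E$ with $p_E^*\omega_E=\beta$, which is (R3). When $g$ is a unit, the
two displayed identities are the pull-backs of the identities \eqref{eq:ham}
for $E$ along the surjective submersions $W\to E$ and
$H\times_{H_0}W\to H\times_{H_0}E$. Hence $E$ is pre-Hamiltonian.
\end{proof}

The next proposition is the key step.

\begin{prop}\label{prop:key}
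If $F$ and $E$ are related pre-Hamiltonian spaces, then $K_fF\cong K_eE$ for
every $(x,f,e)\in W$.
\end{prop}

\begin{proof}
Consider the vectors of the form $(0,u,v)$ tangent to $W$ at $(x,f,e)$. By
(R1), they form the graph of an isomorphism $u\mapsto v$ from $\ker\phi_*$ to
$\ker\psi_*$. Contracting (R3) with such a vector gives
\[
p_F^*(\iota_u\omega_F)=p_E^*(\iota_v\omega_E).
\]
Since $p_F$ and $p_E$ are submersions, $\iota_u\omega_F=0$ if and only if
$\iota_v\omega_E=0$.
\end{proof}

\subsection{The equivalence theorem}

To compare clean pairs we use the following elementary fact.

\begin{lem}\label{lem:clean}
Let $Y\to P$ be a surjective submersion. Two maps $J_j:F_j\to P$ satisfy
{\rm(C1)} if and only if their pull-backs $Y\times_PF_j\to Y$ do. In that case
the same is true of each of {\rm(C2)} and {\rm(C3)}, and the fiber product of
the pull-backs maps to $F_{12}$ by a surjective submersion.
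\end{lem}

\begin{proof}
The assertions are local, so we may take $Y=P\times\R^k$. The pull-backs are
then $J_j\times\mathrm{id}_{\R^k}$, and their fiber product is
$F_{12}\times\Delta$, where $\Delta\subset\R^k\times\R^k$ is the diagonal. If
this is a submanifold, its projection to $\Delta$ is a submersion, so the
fiber $F_{12}$ is a submanifold. The converse is clear. Finally, each vector
space in (C2) and (C3) just acquires a factor $\R^k$.
\end{proof}

\begin{them}[Xu]\label{thm:main}
Let $G$ and $H$ be quasi-symplectic groupoids, and let
$G_0\stackrel{\rho}{\leftarrow}X\stackrel{\sigma}{\to}H_0$ be a Morita
equivalence between them.
\begin{enumerate}
\item Every Hamiltonian $G$-space is related to a Hamiltonian $H$-space,
unique up to isomorphism, and conversely. This correspondence is an
equivalence of categories.
\item For $j=1,2$, let $\phi_j:F_j\to G_0$ and $\psi_j:E_j\to H_0$ be related
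Hamiltonian spaces. Then $\phi_1,\phi_2$ are clean if and only if
$\psi_1,\psi_2$ are. In that case, if either of $F_1\times_G\ol{F_2}$ and
$E_1\times_H\ol{E_2}$ is smooth, then both are symplectic manifolds, and they
are symplectomorphic.
\end{enumerate}
\end{them}

\begin{proof}
(1) Proposition \ref{prop:exist} relates a Hamiltonian $G$-space $F$ to a
pre-Hamiltonian $H$-space $E$, unique up to isomorphism. By Propositions
\ref{prop:crit} and \ref{prop:key}, $E$ is Hamiltonian. The converse follows
by symmetry.

Let $W$ relate $F$ to $E$, and let $W'$ relate $F'$ to $E'$. A morphism
$\kappa:F\to F'$ induces the $G\times H$-equivariant map
$\mathrm{id}_X\times\kappa:W\to W'$. Dividing by $G$ gives a smooth
$H$-equivariant map $\lambda:E\to E'$, characterized by
\[
(x,f,e)\in W\ \Longrightarrow\ (x,\kappa(f),\lambda(e))\in W' .
\]
By (R3),
$p_E^*\lambda^*\omega_{E'}=p_F^*\kappa^*\omega_{F'}-p_X^*\omega_X
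=p_E^*\omega_E$, so $\lambda$ is a morphism. The characterization respects
identities and composition, and it is symmetric in $\kappa$ and $\lambda$. So
we have a fully faithful functor, and we have seen that it is essentially
surjective.

(2) Let $W_j$ relate $F_j$ to $E_j$. By (R1), the maps $W_j\to X$ are both the
pull-backs of the $\phi_j$ along $\rho$ and the pull-backs of the $\psi_j$
along $\sigma$. Two applications of Lemma \ref{lem:clean} prove the first
claim. They also show that, for clean pairs, $V=W_1\times_XW_2$ is a manifold
with surjective submersions
\[
F_{12}\longleftarrow V\longrightarrow E_{12}.
\]
We have $V\cong X\times_{G_0}F_{12}\cong X\times_{H_0}E_{12}$. So by (R2) the
left arrow is $G$-equivariant with the $H$-orbits as fibers, and the right
arrow is $H$-equivariant with the $G$-orbits as fibers. This identifies the
three sets
\[
F_{12}/G=V/(G\times H)=E_{12}/H .
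\]
Call this set $Q$. A manifold structure on $Q$ makes $F_{12}\to Q$ a
submersion if and only if it makes $V\to Q$ one, and likewise for
$E_{12}\to Q$. Hence if one intertwiner space is smooth, so is the other, with
the same smooth structure. Theorem \ref{thm:red} then gives two symplectic
forms on $Q$. Subtracting (R3) for $W_2$ from (R3) for $W_1$, and omitting the
projections, we find
\[
\omega_{F_1}-\omega_{F_2}=\omega_{E_1}-\omega_{E_2}\quad\text{on }V .
\]
So the two symplectic forms have the same pull-back to $V$, and they are
equal.
\end{proof}

\begin{rmk}
The proof uses only the identities \eqref{eq:X} for $\omega_X$. Conditions
(C2) and (C3) are transferred independently of each other, so cleanness is
preserved whether or not (C2) is counted as part of it. The symplectomorphism
does not require (C3).
\end{rmk}

We also recover the comparison of reduced spaces \cite[Corollary 4.20]{Xu}.
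Write $G_m^m$ and $H_n^n$ for the isotropy groups.

\begin{cor}
Let $F$ and $E$ be related Hamiltonian spaces, and let $m=\rho(x)$ and
$n=\sigma(x)$ for some $x\in X$. Suppose that $m$ is a regular value of $\phi$
and that $\phi^{-1}(m)/G_m^m$ is smooth. Then the same holds for $n$ and
$\psi^{-1}(n)/H_n^n$, and the two quotients are isomorphic symplectic
manifolds.
\end{cor}

\begin{proof}
The restriction of $\omega_F$ to $\phi^{-1}(m)$ is closed and
$G_m^m$-invariant by Eq.~\eqref{eq:ham}, and horizontal by
Eq.~\eqref{eq:mom}, so it descends. A vector $u$ in its kernel satisfies
$\iota_u\omega_F=\phi^*\alpha$ for some $\alpha$. By Lemma \ref{lem:lin} and
Proposition \ref{prop:crit}, $u=\hat\xi$ with $a\xi=0$. Hence the quotient is
symplectic.

By (R1), $x$ is a regular value of $p_X$, so $n$ is a regular value of $\psi$,
and $p_X^{-1}(x)$ is the graph of a diffeomorphism
$\phi^{-1}(m)\to\psi^{-1}(n)$. By (R3) this diffeomorphism preserves the
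two-forms. By (R2) it is equivariant for the isomorphism $G_m^m\cong H_n^n$
defined by $gx=xh$.
\end{proof}

\subsection{Examples}

The first example shows why we follow the common kernel, and not the kernel of
the two-form, across a Morita equivalence. The second explains the presence of
(C2).

\begin{ex}
Let $B$ be any two-form on a manifold $P$. Let $H$ be the pair groupoid
$P\times P\toto P$, with $\omega_H=s^*B-t^*B$ and $\Omega_H=dB$. Here $a$ is
the identity of $TP$ and $\mu\xi=\iota_\xi B$, so \eqref{eq:N} holds. The
bimodule $X=P$, with $\omega_X=-B$, is a Morita equivalence between the
one-point groupoid $G$ and $H$. A Hamiltonian $G$-space is a symplectic
manifold $F$, and the related space is $E=P\times F$ with
$\omega_E=B\oplus\omega_F$. Thus $\ker\omega_F=0$, whereas
$\ker\omega_E=\ker B$ need not even have constant rank. Both common kernels
vanish.
\end{ex}

\begin{ex}
Let $\gm=T^*\R\toto\R$, whose Hamiltonian spaces are the ordinary Hamiltonian
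$\R$-spaces. Take $F_1=\R^2$ with $J_1(q,p)=p^2$, and let $F_2$ be a point
with $J_2=0$. Then $F_{12}$ is the line $p=0$, and (C1) and (C3) hold while
(C2) fails. The action on this line is trivial, so the quotient is
one-dimensional and cannot be symplectic. Thus (C2) cannot be omitted from
Theorem \ref{thm:red} when the action is not assumed to be free.
\end{ex}

\begin{thebibliography}{99}

\bibitem{A} A. Alekseev, On Poisson actions of compact Lie groups on
symplectic manifolds, \emph{J. Differential Geom.} \textbf{45} (1997),
241--256.

\bibitem{AMM} A. Alekseev, A. Malkin and E. Meinrenken, Lie group valued
moment maps, \emph{J. Differential Geom.} \textbf{48} (1998), 445--495.

\bibitem{AM} A. Alekseev and E. Meinrenken, On the coadjoint Virasoro action,
arXiv:2211.06216.

\bibitem{BC} H. Bursztyn and M. Crainic, Dirac structures, moment maps and
quasi-Poisson manifolds, arXiv:math/0310445.

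\bibitem{BCWZ} H. Bursztyn, M. Crainic, A. Weinstein and C. Zhu, Integration
of twisted Dirac brackets, \emph{Duke Math. J.} \textbf{123} (2004), 549--607.

\bibitem{Cal} D. Calaque, Lagrangian structures on mapping stacks and
semi-classical TFTs, \emph{Contemp. Math.} \textbf{643} (2015), 1--23.

\bibitem{CZ} M. Cueca and C. Zhu, Shifted symplectic higher Lie groupoids and
classifying spaces, arXiv:2112.01417.

\bibitem{LX} C. Laurent-Gengoux and P. Xu, Quantization of
pre-quasi-symplectic groupoids and their Hamiltonian spaces,
arXiv:math/0311154.

\bibitem{Lu} J.-H. Lu, Momentum mappings and reduction of Poisson actions, in
\emph{Symplectic Geometry, Groupoids, and Integrable Systems}, MSRI Publ.
\textbf{20}, Springer, 1991, 209--226.

\bibitem{May} M. Mayrand, Shifted coisotropic structures for differentiable
stacks, arXiv:2312.09214.

\bibitem{MW} K. Mikami and A. Weinstein, Moments and reduction for symplectic
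groupoids, \emph{Publ. Res. Inst. Math. Sci.} \textbf{24} (1988), 121--140.

\bibitem{PTVV} T. Pantev, B. To\"en, M. Vaqui\'e and G. Vezzosi, Shifted
symplectic structures, \emph{Publ. Math. IH\'ES} \textbf{117} (2013),
271--328.

\bibitem{Saf} P. Safronov, Quasi-Hamiltonian reduction via classical
Chern--Simons theory, \emph{Adv. Math.} \textbf{287} (2016), 733--773.

\bibitem{Xu91} P. Xu, Morita equivalent symplectic groupoids, in
\emph{Symplectic Geometry, Groupoids, and Integrable Systems}, MSRI Publ.
\textbf{20}, Springer, 1991, 291--311.

\bibitem{Xu} P. Xu, Momentum maps and Morita equivalence,
\emph{J. Differential Geom.} \textbf{67} (2004), 289--333;
arXiv:math/0307319.

\end{thebibliography}

\end{document}
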